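\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{tm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}

\newcommand{\rarr}{\rightarrow}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vir}{{\it vir}}
\newcommand{\Xvir}{[X]^{\vir}}
\newcommand{\Xivir}{[X_i]^{\vir}}
\newcommand{\Nvir}{N^{\vir}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bpf}{\noindent {\em Proof.} }
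\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}
\title{Virtual localization without denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}

\section{\bf{Introduction}}

We prove a form of the virtual localization formula which holds in
integral equivariant Chow groups, with nothing inverted.
Let $\T$ be a torus over an algebraically closed field $\kk$, with
character lattice $M$. Let $X$ be a separated scheme, or algebraic space,
of finite type with a $\T$-action and an equivariant perfect
obstruction theory. The fixed locus $X^H$ of each closed subgroup
$H\subset \T$ inherits a perfect obstruction theory, so each of
its connected components $Z$ has a virtual dimension $\vd Z$.
Let $X_i$ be the connected components of $X^\T$. The formula of Graber
and Pandharipande [GP] is
\begin{equation}
\label{gp}
\Xvir = \iota_* \sum \frac{\Xivir}{e(\Nvir_i)}.
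\end{equation}
It holds after all nonzero integers and all nonzero characters have been
inverted in $A_*^\T(X)$. Much can be lost in this step. For the nodal cubic with
its $\Gm$-action, the right side of (\ref{gp}) is zero and the left side is the
fundamental class.

We determine a factor which makes (\ref{gp}) true in $A_*^\T(X)$ itself.
For a prime $p$, call $H\subset\T$ {\em $p$-toral} if the torsion
subgroup of its character group is a $p$-group, possibly trivial.
Call a connected component of $X^H$ {\em moving} if it is not contained
in $X^\T$ as a subspace.

\begin{tm}
Let $V$ be an equivariant vector bundle on $X$. Suppose
\begin{equation}
\label{hyp}
\vd Z - \rk (V|_Z)^H < \dim \T/H
\end{equation}
for every prime $p$, every $p$-toral subgroup $H$, and every moving component
$Z$ of $X^H$. Then the Chern class expansion of the right side of
\begin{equation}
\label{main}
e(V)\cap \Xvir = \iota_* \sum \frac{e(V)\cap \Xivir}{e(\Nvir_i)}
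\end{equation}
has no denominators, and (\ref{main}) holds in $A_*^\T(X)$ with
$\Z$-coefficients. If (\ref{hyp}) is assumed for one prime $p$ only,
the same is true with $\Z_{(p)}$-coefficients.
\end{tm}

No embedding, global resolution, or properness is assumed. A
sufficiently large sum of nontrivial characters always satisfies
(\ref{hyp}), so the Theorem implies (\ref{gp}) for every $X$. The
size of $V$ is governed by virtual dimensions, however large
the actual dimension of $X$ may be.

The bound (\ref{hyp}) is sharp. Let $H\neq \T$ be a $p$-toral subgroup whose
character group has cyclic torsion. (For $\T=\Gm$ these are all the
proper $p$-toral subgroups.) If equality is allowed in (\ref{hyp})
for this $H$ alone, the Theorem becomes false.

Three consequences are drawn in Section \ref{apps}.
For $\T=\Gm$, we find the optimal factor $c\,t^d$ which clears
(\ref{gp}) of denominators and torsion.
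For an equivariant symmetric obstruction theory, $V=0$ is allowed, and
$$\Xvir=\iota_*\sum \pm \Xivir$$
integrally. For arbitrary $X$, the integral equivariant virtual class is
supported on those components of the loci $X^H$ which have virtual dimension at least
$\dim \T/H$.

The meaning of (\ref{main}) is explained in Section \ref{formula}. The
proof uses spaces of equivariant maps to $X$ from flat
degenerations of $\T$. These are introduced in Section \ref{orbits}.
Section \ref{negative} treats the case in which all
$X^H$ have small virtual dimension, so that $\Xvir$ must be shown to vanish.
Finite stabilizers are the main difficulty, and they are reduced step by step
by passing to $G$-Hilbert schemes. In Section \ref{general}, the
contribution of the fixed locus is identified, torsion included. For
Deligne-Mumford stacks we prove only the version with $\Q$-coefficients,
still without inverting any character. This is much easier and is done in
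the Appendix.

Earlier improvements of (\ref{gp}) weaken its hypotheses or change
the homology theory. Chang, Kiem, and Li [CKL] removed the global
embedding. Aranha, Khan, Latyntsev, Park, and Ravi [AKLPR] removed the
global resolution, for split tori over any field.
Other intersection theories are treated in [KP], finite groups in
$K$-theory in [Gu], and $\Theta$-stratifications in $K$-theory in [HL].
Zhao [Z] derives the $K$-theoretic formula from an identity for derived blow-ups.
All these localization formulas, like those of [EG2] and [Br] for
nonsingular varieties, hold in localized or completed groups.

Inequalities of the form (\ref{hyp}) are familiar from equivariant
obstruction theory in topology [tD]. Perturbations adapted to isotropy
strata also underlie the integral virtual cycles of Fukaya-Ono
and Bai-Xu (see [BX]). Such perturbations are not available in Chow theory.
Our substitute draws on Drinfeld's space of maps from a degenerating hyperbola
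[Dr], Tonini's stack of abelian covers [To], the $G$-Hilbert scheme [N], and
MacPherson's graph construction [F, \S 18.1]. The arguments of Lemma
\ref{one} and of the Appendix follow Duflot's filtration by stabilizers [Du].

\section{\bf{The integral formula}}
\label{formula}

A {\em space} is a separated algebraic space of finite type over $\kk$.
Subgroups, stabilizers, and fixed loci carry their scheme structures.
For $H\subset \T$, let $H^\perp\subset M$ be the lattice of characters
trivial on $H$. A function has {\em degree} $\chi$ if it is an
equivariant map to the representation $\chi$.

Chow groups have integer coefficients, and $A^*_\T=\Sym M$.
Until the Appendix, every stack is a quotient $[Y/\Gamma]$ of a space by a torus,
and $A_j([Y/\Gamma])=A^\Gamma_{j+\dim\Gamma}(Y)$. These are Chow groups of
the mixed spaces $(Y\times U)/\Gamma$, where $U$ is a product of punctured affine
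spaces [EG1]. Constructions on spaces extend to stacks in this way.

Let $E\rarr L_X$ be the obstruction theory. The complex $E$ is only assumed to
be locally of the form $[E^{-1}\rarr E^0]$. The $H$-fixed part of
$E|_{X^H}$ is a $\T/H$-equivariant perfect obstruction theory on $X^H$.
This is [GP, Proposition 1], whose proof is local and applies to any
diagonalizable group.

A {\em chart} of a space $Y$ with a torus action is an equivariant \'etale
map $\Spec A\rarr Y$ which preserves all stabilizers. It is then injective on
each orbit. Charts cover $Y$. Indeed, by [AHR, \S 4.1], each point has an
equivariant affine \'etale neighborhood preserving its stabilizer.
For each of the finitely many stabilizers $H$ occurring on $Y$, the locus
$(\Spec A)^H$ is open and closed in the preimage of $Y^H$. The rest of this
preimage is removed by inverting a homogeneous element.

A {\em weight set} for $X$ is a finite set $\Omega=-\Omega\subset M$ with
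the following property: $X$ is covered by charts $\Spec A$ such that $A$ is
generated in degrees in $\Omega$, and $E$ is represented on $\Spec A$ by a two
term complex of free modules with bases in degrees in $\Omega$. Weight sets
exist by quasi-compactness. The space $X^H$ and its virtual dimension depend
only on $\Omega\cap H^\perp$, which is a weight set for the
$\T/H$-action on $X^H$. In particular,
$V=\bigoplus_{0\neq\chi\in\Omega}\chi^{\oplus n}$ satisfies (\ref{hyp})
for large $n$.

Replacing $E$ by $E\oplus V^\vee[1]$ multiplies $\Xvir$ by $e(V)$ and lowers
$\vd X^H$ by $\rk V^H$. We interpret (\ref{main}) as formula (\ref{gp})
for the new obstruction theory. {\em In the proof we therefore take $V=0$.}

Fix $X_i$ and write $\Nvir_i=\bigoplus_{\chi\neq 0}N_\chi\otimes\chi$, where $N_\chi$ is
perfect of amplitude $[0,1]$ and rank $r_\chi$. Chern classes of
perfect complexes act on the Chow groups of any space, by descent from a
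quasi-projective envelope [Ki]. For a finitely supported collection
$j=(j_\chi)$ of nonnegative integers, set
$$\gamma_j=\prod_\chi c_{j_\chi}(-N_\chi)\cap \Xivir\in A_*(X_i),
\qquad n_\chi=-r_\chi-j_\chi.$$
The expansion referred to in the Theorem is
\begin{equation}
\label{expand}
\frac{\Xivir}{e(\Nvir_i)}=\sum_{j\,:\,\gamma_j\neq 0}
\Big(\prod_\chi \chi^{n_\chi}\Big)\,\gamma_j .
\end{equation}
For $0\neq\psi\in M$, let $n(\psi)$ be the sum of the $n_\chi$ over the nonzero
multiples $\chi$ of $\psi$.

\begin{lm}
\label{integral}
Assume (\ref{hyp}) for the prime $p$. If $\gamma_j\neq 0$, then
$n(p^l\psi)\geq 0$ for all primitive $\psi\in M$ and all $l\geq 0$.
\end{lm}

\bpf
The group $H=\ker(p^l\psi)$ is $p$-toral of codimension 1. Let $Z$ be the
component of $X^H$ containing $X_i$. In the sums below, $\chi$ runs over the nonzero
multiples of $p^l\psi$. If $Z$ is moving, then
$\vd X_i+\sum r_\chi=\vd Z\leq 0$. Since $\gamma_j\neq0$, we also have
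$\sum j_\chi\leq \vd X_i$, and the claim follows. If $Z=X_i$, no such
$\chi$ occurs in a tangent space of $X$ along $X_i$. Then $N_\chi[1]$ is a vector
bundle of rank $-r_\chi$, so $j_\chi\leq -r_\chi$.
\epf

The factor of $\prod\chi^{n_\chi}$ coming from the multiples of a primitive $\psi$ is
\begin{equation}
\label{val}
c\,\psi^{n(\psi)},\qquad c\in\Q^*,\qquad
{\rm ord}_p(c)=\sum_{l\geq 1}n(p^l\psi).
\end{equation}
Hence each coefficient in (\ref{expand}) lies in $\Sym M\otimes\Z_{(p)}$. If
(\ref{hyp}) holds for all $p$, each lies in $\Sym M$, and (\ref{expand}) is a well
defined element of $A_*^\T(X_i)$. An equality in an abelian group may be checked
after localizing at each prime. It thus suffices to prove the last
assertion of the Theorem.

\section{\bf{Degenerate orbits}}
\label{orbits}

A {\em $\T$-family} over $B$ is a commutative graded $\oh_B$-algebra
$R=\bigoplus_{\chi\in M}R_\chi$ such that:
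\begin{enumerate}
\item[(i)] $R_0=\oh_B$, and each $R_\chi$ is a line bundle,
\item[(ii)] $R_\lambda\otimes R_{-\lambda}\rarr \oh_B$ is an isomorphism for
all $\lambda$ in some lattice $\Lambda\subset M$ of finite index,
called a {\em period lattice}.
\end{enumerate}
At a geometric point $b$ of $B$, a homogeneous element of $R(b)$ is either a unit
or nilpotent. The degrees of the units form the lattice $K(b)^\perp$ for a finite
subgroup $K(b)\subset\T$, and $\Spec R(b)$ is a thickening of the orbit $\T/K(b)$.
We say $R$ is {\em degenerate} at $b$ if $K(b)\neq 1$. The nondegenerate locus is
open, and $\Spec R$ is a $\T$-torsor over it.
For a sublattice $L\subset M$, put $R_L=\bigoplus_{\chi\in L}R_\chi$.

Let $X^R\rarr B$ parameterize equivariant maps from the fibers of $\Spec R$ to $X$.
Write $\Lambda=G^\perp$. Locally on $B$, we have $\Spec R=\T\times^G Z$ with $Z$
finite and flat over $B$. So $X^R$ is locally the $G$-fixed locus in a Weil restriction,
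and is a space by [Ry]. If $\Spec A$ runs over a cover of $X$ by charts, the
spaces $(\Spec A)^R$ form an \'etale cover of $X^R$: a map from an orbit lifts to
a chart because stabilizers are preserved, and the lift extends uniquely
over thickenings.

Let $\pi:\Spec R\times_B X^R\rarr X^R$ be the projection, and let $f$ be the
universal map to $X$. Define
$$E^R=\big((\pi_*f^*E^\vee)^\T\big)^\vee.$$
Since $\pi$ is affine and flat, $E^R$ is perfect of amplitude $[-1,0]$. Its rank is that of $E$, by (i).
By the projection formula, the composite
$f^*E\rarr f^*L_X\rarr \pi^*L_{X^R/B}$ corresponds to a map
$E^R\rarr L_{X^R/B}$.

This map is a relative perfect obstruction theory, by the criterion of [BF1, Theorem 4.5].
Indeed, extending a map $U\rarr X^R$ over a square zero thickening of an affine
$B$-scheme $U$ with ideal $J$ means extending $\Spec R_U\rarr X$ equivariantly over
the ideal $J\otimes R$. As $\T$ is linearly reductive, the obstruction and the
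choices lie in
$$\Ext^a(f^*E,J\otimes R)^\T=\Ext^a(E^R|_U,J),\qquad a=1,0.$$

We obtain a virtual pull-back
$$v_R:A_*(B)\rarr A_*(X^R).$$
We use the following properties of virtual pull-backs [Ma, \S 4]. They commute with projective
push-forward, flat pull-back, and Gysin maps in the base. They
compose whenever the obstruction theories form a distinguished triangle
compatible with that of the cotangent complexes. For morphisms of spaces, the construction is
integral, by Kresch's homotopy invariance for vector bundle stacks [Kr].
For the universal torsor over $B\T$, we have $X^R=[X/\T]$ and $v_R[B\T]=\Xvir$.

\begin{lm}
\label{restrict}
Let $H\subset\T$ be finite. Suppose $I=\bigoplus_{\chi\notin H^\perp}R_\chi$ is an
ideal, so that $\bar R=R/I$ is a $\T/H$-family. Then the restriction map
$\nu:X^R\rarr (X^H)^{\bar R}$ has a perfect obstruction theory dual to
$\pi_*(I\otimes f^*E^\vee)^\T$, and
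$$v_R=\nu^!\circ v_{\bar R}.$$
If $B$ is integral, the hypothesis holds for the generic value $H$ of $K(b)$.
\end{lm}

\bpf
The sequence $0\rarr I\rarr R\rarr \bar R\rarr 0$ gives a triangle
$\nu^*\bar E\rarr E^R\rarr E'$. Here $\bar E$ is the obstruction theory of
$(X^H)^{\bar R}$, and $E'$ is the complex in the statement. It is perfect of amplitude
$[-1,0]$ since $I$ is flat over $B$. The first arrow is compatible with the maps to
the cotangent complexes, by functoriality. We complete it to a map of triangles. The four lemma shows that
$E'\rarr L_\nu$ is an obstruction theory, and the formula follows.

For the last assertion, let $\chi\notin H^\perp$ and $\chi+\psi\in H^\perp$.
At the generic point, $R_\chi R_\psi$ consists of nilpotents, while the nonzero
elements of $R_{\chi+\psi}$ are units. So this product vanishes generically, hence
everywhere.
\epf

One family will be used twice. For a finite subgroup $G\subset\T$, define
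$$D^G=\bigoplus_{\chi\in G^\perp}\kk[s]\,x^\chi\ \oplus
\bigoplus_{\chi\notin G^\perp}s\,\kk[s]\,x^\chi\ \subset\ \kk[s][M].$$
This is a family over $\Aff^1$. At $s=0$, the second summand is an ideal of square zero.
Thus $X^{D^G}$ is $X\times\Gm$ over $s\neq 0$, and its fiber over $s=0$ is the
abelian cone of $G$-moving tangent vectors along $X^G$. It contains
$X^G\times\Aff^1$ as a closed subspace, meeting the special fiber in the zero section.

We record two facts about such cones. Let a torus $\Gamma$ act trivially on a space $F$. Let
$C=C_1\times_F\cdots\times_F C_l$ be a product of abelian cones, and let $\Gamma$
scale $C_a$ by a character $z_a$.

\begin{lm}
\label{cone}
The map $0_*:A_*(F)\otimes A^*_\Gamma\rarr A_*^\Gamma(C)$ becomes bijective
when $z_1,\ldots,z_l$ are inverted.
\end{lm}

\bpf
Restriction to a subtorus replaces an equivariant Chow group by its quotient by the characters
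trivial on the subtorus. We embed $\Gamma$ in $\Gamma\times\Gm^l$ as the graph of $(z_a)$,
and so may assume that the $z_a$ are the coordinates of a factor $\Gm^l$.

We add the cones one at a time. Let
$F'=\prod_{b<a}C_b$, let $\tau:F'\times_F\mathbf P(C_a\oplus\oh)\rarr F'$ be the projection, and
let $\Delta$ be the Cartier divisor at infinity. The hyperplane class $h$ pulled back from
$\mathbf P(C_a)$ is a nilpotent operator. Off the zero section of $C_a$ we have
$z_a=\pm h$, which gives surjectivity. On $\Delta$, the class $c_1(\oh(\Delta))=h\pm z_a$
is invertible once $z_a$ is. The map
$$\gamma\mapsto \tau_*\gamma-\tau_*\big(c_1(\oh(\Delta))^{-1}\cap(\Delta\cdot\gamma)\big)$$
kills classes supported on $\Delta$. It therefore descends to $F'\times_F C_a$, where it is a
left inverse of $0_*$.
\epf

\begin{lm}
\label{linear}
Suppose $C_a=\Spec\Sym h^0(N_a^\vee)$, where $N_a$ is perfect of amplitude $[0,1]$.
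Suppose $\nu:C\rarr F$ has an equivariant perfect obstruction theory dual to the
pull-back of $N=\bigoplus N_a\otimes z_a$. Then, with the $z_a$ inverted,
$\nu^!\gamma=0_*(\gamma/e(N))$ for all $\gamma\in A_*(F)$.
\end{lm}

\bpf
By Chow's lemma and push-forward, we may assume that $F$ is a quasi-projective variety
and $\gamma=[F]$. Then $N=[N^0\rarr N^1]$, and $C$ is the zero scheme of the
tautological section of $N^1$ on the total space of $N^0$. Siebert's formula
[Si, Theorem 4.6], whose proof is unchanged over a base, applies on the mixed spaces.
It expresses $\nu^![F]$ as the part of expected dimension of
$c(N^0-N)\cap s(C,N^0)$. This is the refined Euler class of $N^1$. Its push-forward to $N^0$ is
$$e(N^1)\cap[N^0]=0_*\big(e(N^1)e(N^0)^{-1}\cap [F]\big).$$
Now apply Lemma \ref{cone} to both $C$ and $N^0$.
\epf

\section{\bf{Proof in the negative case}}
\label{negative}

Call $X$ {\em negative} if $\vd Z<\dim\T/H$ for every subgroup $H\subset \T$
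and every component $Z$ of $X^H$.

\begin{pr}
\label{vanish}
If $X$ is negative, then $v_R=0$ for every $\T$-family $R$. In particular, $\Xvir=0$ in $A_*^\T(X)$.
\end{pr}

Degenerate families will be handled by Lemma \ref{restrict} and induction. The others will be
pulled back from models. A {\em model} is an integral stack $\cS=[S/\Gamma]$ with a
$\T$-family $R$ whose nondegenerate locus maps isomorphically to $B\T$ under the classifying map.
Thus $\dim\cS=-\dim\T$.

\begin{pr}
\label{key}
Suppose $X$ has pure virtual dimension $d<\dim\T$, and $v_R=0$ for all families which
are degenerate at every point. Then $v_R[\cS]=0$ for every model.
\end{pr}

The hypotheses of Proposition \ref{key} are assumed until it is proven.
Fix a model, and regard $R$ as a $\Gamma$-equivariant family on $S$.
The idea is to apply the constructions of Section \ref{orbits} to the action of $\Gamma$ on $X^R$.
Given a $\Gamma$-family $Q$ over $B$ and an equivariant map $g:\Spec Q\rarr S$, define
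$$Q*R=(g^*R)^\Gamma .$$

\begin{lm}
\label{compose}
The algebra $Q*R$ is a $\T$-family over $B$, and $X^{Q*R}$ parameterizes the equivariant lifts
of $g$ to $X^R$. If $Q*R$ is nondegenerate at $b$, then so is $Q$, and $g$ maps
$\Spec Q(b)$ to the nondegenerate locus of $R$.
\end{lm}

\bpf
Over a local base, $Q$ has a unique maximal homogeneous ideal. So, locally on $B$,
the line bundle $g^*R_\chi$ has a homogeneous generator $u$, and its invariants form a
line bundle on $B$. If $\chi$ is a period of $R$, then $u$ is a unit. If $n$ is the index of a period
lattice of $Q$, then $u^n$ times a unit of $Q$ is invariant. Hence $Q*R$ is a family.

A lift of $g$ is a $\Gamma$-invariant, $\T$-equivariant map $\Spec g^*R\rarr X$. It factors
uniquely through $\Spec (Q*R)$, because good quotients are categorical among algebraic spaces
[Al, Theorem 6.6].

Suppose $Q*R$ is nondegenerate at $b$. Let $y$ be the image in $S$ of a closed point of $\Spec Q(b)$.
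Each $R_\chi(y)$ then contains a $K(b)$-invariant unit. So $R$ is nondegenerate at $y$, and $K(b)$ acts
trivially on $R(y)$. By the definition of a model, the stabilizer of $y$ acts faithfully on $R(y)$.
Thus $K(b)=1$.
\epf

Let $Y\subset X^R$ be a $\Gamma$-invariant open subspace. Put $\cY=[Y/\Gamma]$, and let
$\alpha(Y)\in A_{d-\dim\T}(\cY)$ be the restriction of $v_R[\cS]$.

Let $\Gamma_0\subset\Gamma_1\subset\Gamma$ be subtori with $\Gamma_1/\Gamma_0\cong\Gm$.
We say $Y$ has {\em width at most $m$} if it is covered by charts for $\Gamma_1$ of the form
$\Gamma_0\times Y_0$. Here $\Gamma_1=\Gamma_0\times\Gm$ is a splitting, which may depend on the chart, and
$Y_0$ is a closed invariant subscheme of a representation of $\Gm$ with weights in $[-m,m]$.

If $\Gamma_0$ acts with trivial stabilizers, then $Y$ has finite width. Indeed, a
small chart has homogeneous units whose degrees restrict to a basis of the characters
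of $\Gamma_0$, and these units give the product decomposition.

\begin{lm}
\label{one}
Let $Y$ have width at most 1. Let $Y^\circ\subset Y$ be the open set where $\Gamma_1$ has trivial stabilizers.
If $\alpha(Y^\circ)=0$, then $\alpha(Y)=0$.
\end{lm}

\bpf
The complement of $Y^\circ$ is the disjoint union of the fixed loci $Y^\lambda$, for finitely
many complements $\lambda\cong \Gm$ to $\Gamma_0$ in $\Gamma_1$. So
$\alpha(Y)=\sum\iota_*\delta_\lambda$ with $\delta_\lambda\in A_*^\Gamma(Y^\lambda)$.

Fix $\lambda$, let $G=\mu_2\subset\lambda$, and take the $\Gamma$-family $Q=D^G$.
The spaces $Y^Q\rarr S^Q\rarr\Aff^1$ carry $\Gamma$-actions. By Lemma \ref{compose},
$Y^Q$ is open in $X^{Q*R}$, and $Q*R$ is degenerate on the whole special fiber of $S^Q$.
Virtual pull-back commutes with specialization. Hence $\alpha(Y)$ specializes to zero on the
special fiber of $Y^Q$.

The charts show that $Y^\lambda$ is open and closed in $Y^G$, and that the special fiber over it is a product of
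two abelian cones of $\lambda$-weights $1$ and $-1$. On this part, the specialization of
$\alpha(Y)$ is $0_*\delta_\lambda$. Write $\Gamma=\lambda\times\Gamma''$, pass to a mixed space for
$\Gamma''$, and apply Lemma \ref{cone} to $\lambda$. Since multiplication by $t$ is injective on $A[t]$ for
every abelian group $A$, we find $\delta_\lambda=0$.
\epf

Now let $Y$ have width at most $m$, with $m\geq2$. We construct a new model. Let $G$ be the $m$-torsion
subgroup of $\Gamma_1$, and let $\Lambda$ be the lattice of characters of $\Gamma/G$.

A $\Gamma$-family $Q$ with period lattice $\Lambda$ locally has bases $\xi_\chi\in Q_\chi$ with
$\xi_\lambda\xi_\chi=\xi_{\lambda+\chi}$ for $\lambda\in\Lambda$. Such bases form a torsor under a torus $\Gamma'$,
which is an extension
$$1\rarr\Gm^{|G|-1}\rarr\Gamma'\rarr\Gamma/G\rarr 1.$$
A family with basis is given by finitely many structure constants. So the stack $\cC_\Lambda$ of these
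families is the quotient of an affine scheme by $\Gamma'$.

In the stack of pairs $(Q,g)$ with $Q\in\cC_\Lambda$, the open locus where $Q$ is nondegenerate is $\cS$.
Let $\cS'$ be its closure. By Lemma \ref{compose}, $(\cS',Q*R)$ is a model.
Let $\cY'=[Y'/\Gamma']$ be the open substack of $X^{Q*R}$ consisting of lifts $f:\Spec Q\rarr Y$ for which
$$\Spec Q\rarr Y\times\Spec Q_\Lambda$$
is a closed immersion. Let $\Gamma'_a\subset\Gamma'$ be the preimage of $\Gamma_aG/G$, for $a=0,1$.
These are subtori, and $\dim\Gamma'/\Gamma'_a=\dim\Gamma/\Gamma_a$.

\begin{lm}
\label{width}
The space $Y'$ has width at most $m-1$ with respect to $\Gamma_0'\subset\Gamma_1'$.
\end{lm}

\bpf
Let $\Hilb^G(Y)$ parameterize clusters, that is, invariant finite subschemes whose coordinate ring is the regular
representation of $G$. A basis $\xi$ identifies $\Spec Q_\Lambda$ with $\Gamma/G$. Taking the fiber over the identity
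embeds $Y'$ as a closed invariant subspace of the $\Gm^{|G|-1}$-torsor of eigenbases over $\Hilb^G(Y)$.
It suffices to bound the width of this torsor.

A chart is \'etale and injective on orbits. So a cluster in a chart maps isomorphically to a cluster in $Y$,
and a cluster in $Y$ has a unique lift through each point over its support. The Hilbert schemes of the charts
therefore form an \'etale cover of $\Hilb^G(Y)$ which preserves $\Gamma_1/G$-stabilizers. We may thus replace $Y$
by $\Gamma_0\times\Aff^n$, where the coordinates $x_i$ of $\Aff^n$ have weights $|w(x_i)|\leq m$. Then
$$\Hilb^G(Y)=\Gamma_0/(\Gamma_0\cap G)\times\Hilb^{\mu_m}(\Aff^n).$$

The last factor is covered by open sets $U_{\mathcal B}$, on which a given set $\mathcal B$ of $m$ monomials, closed
under division, is a basis. There is one monomial in $\mathcal B$ for each character of $\mu_m$. The coefficients $c$ of the
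relations
$$x_i\,b=c\,b',\qquad b,b'\in\mathcal B,$$
embed $U_{\mathcal B}$ as a closed subscheme of an affine space [MS, Chapter 18]. Products of characters of
$\Gamma_0$ with members of $\mathcal B$ trivialize the torsor of eigenbases. As they are eigenfunctions of $\Gamma_1$,
the torsor takes the required form $\Gamma_0'\times U_{\mathcal B}$.

The weight of $c$ for $\Gm/\mu_m$ is $(w(x_i)+w(b)-w(b'))/m$. If $m$ divides $w(x_i)$, then $b=b'$, and the weight is $0$ or
$\pm1$. Such a variable has the same character as the monomial 1, so it divides no member of $\mathcal B$. All
other variables have $|w|\leq m-1$. Since $\mathcal B$ is closed under division, $b$ and $b'$ are joined in $\mathcal B$
by at most $m-1$ multiplications or divisions by these variables. In the remaining case, therefore,
$$|w(x_i)+w(b)-w(b')|\leq (m-1)+(m-1)^2=m(m-1).$$
\epf

\begin{lm}
\label{compare}
If $\alpha(Y')=0$, then $\alpha(Y)=0$.
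\end{lm}

\bpf
Consider the stack of tuples $(Q,g,P,\sigma,\rho,s)$, where:
\begin{enumerate}
\item[(i)] $(Q,g)$ is a pair as above, and $P$ is a nondegenerate $\Gamma$-family,
\item[(ii)] $\sigma:Q\rarr P$ is a map of graded algebras,
\item[(iii)] $\rho:P\rarr Q$ is a map of graded $Q$-modules,
\item[(iv)] $s\in\Aff^1$, and $\sigma\rho$ is multiplication by $s$.
\end{enumerate}
It is the quotient of a space by $\Gamma'\times\Gamma$. The family $Q$ is nondegenerate exactly when $\sigma$ is an
isomorphism. This open locus is $\cS\times\Aff^1$, and it contains the locus $s\neq0$. Let $\cW$ be its closure.

The closure $\cZ$ of $\cS\times\{0\}$ lies in the closed substack $s=0$, $\rho=0$. That substack is
$[\Spec Q/\Gamma]$, which is flat over the stack of pairs $(Q,g)$. Schematic closure commutes with flat base change, so
$\cZ$ is the restriction of $[\Spec Q/\Gamma]$ to $\cS'$. Let $\kappa:\cZ\rarr\cS'$ be the flat projection.
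The fiber of $\cW$ over $s=0$ has cycle
\begin{equation}
\label{fiber}
[\cW_0]=\kappa^*[\cS']+\sum m_\Delta[\Delta],
\end{equation}
where $Q$ is degenerate at every point of each $\Delta$. By Lemma \ref{compose}, so is $Q*R$.

Over $\cW$, let $W\subset X^{Q*R}$ be the open substack of lifts $f:\Spec Q\rarr Y$ for which
\begin{equation}
\label{stable}
\Spec\big(Q/\rho(P)\big)\rarr Y\times\Spec Q_\Lambda
\end{equation}
is a closed immersion. The fiber of $W$ over $s=1$ is $\cY$. Its restriction to $\cZ$ is $\cZ\times_{\cS'}\cY'$.
The composite $\Spec P\rarr\Spec Q\rarr Y$ and the function $s$ define a map
$$\varpi:W\rarr\cY\times\Aff^1 .$$

We claim that $\varpi$ is representable and proper. Let $\Spec A\rarr Y$ be a chart for $\Gamma$.
Lifting $f$ to $\Spec A$ is equivalent to lifting $\Spec P\rarr Y$, since both problems are \'etale over the base
and have the same solutions at geometric points. Condition (\ref{stable}) is unchanged by lifting.
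So we may assume $Y=\Spec A$.

A map $B\rarr\cY\times\Aff^1$ then consists of $P$, $s$, and a graded map $\phi:A\rarr P$. Extend $\phi$ to
$A\otimes P_\Lambda$, and put
$$\bar A=(A\otimes P_\Lambda)\otimes_{(A\otimes P_\Lambda)_0}\oh_B .$$
Each $\bar A_\chi$ is coherent, since $A$ is finite over $A^G$. Give $\mathcal A=\bar A\oplus P$ the product
$$(a,u)(a',u')=\big(aa',\ \phi(a)u'+\phi(a')u+suu'\big).$$
Then $(a,u)\mapsto\phi(a)+su$ is an algebra map $\mathcal A\rarr P$. Note that $\sigma$ identifies $Q_\Lambda$ with $P_\Lambda$, and
(\ref{stable}) says that $(f^*,\rho):\mathcal A\rarr Q$ is surjective. So the data $(Q,f,\sigma,\rho)$ over $B$ amount to a graded quotient
algebra of $\mathcal A$, invertible in each degree, through which $\mathcal A\rarr P$ factors. Such quotients form a closed subspace of
the finite product $\prod\mathbf P(\mathcal A_\chi)$, taken over representatives $\chi$ modulo $\Lambda$. Lying over $\cW$ is a further closed
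condition. This proves the claim.

The class $\varpi_*\big(v_{Q*R}[\cW]|_W\big)$ on $\cY\times\Aff^1$ has the same restriction to $s=1$ and to $s=0$.
The terms $[\Delta]$ of (\ref{fiber}) contribute nothing, by hypothesis. We obtain
$$\alpha(Y)=\varpi_*\kappa^*\alpha(Y').$$
\epf

\noindent{\em Proof of Proposition \ref{key}.}
We show that $\alpha(Y)=0$, for all models and all $Y$, whenever a subtorus $\Gamma_0$ of codimension $c$
acts on $Y$ with trivial stabilizers. The case $\Gamma_0=1$, $Y=X^R$ is the Proposition.

If $c=0$, then $\cY$ is an algebraic space, possibly nonseparated, and $\alpha(Y)$ has negative dimension. If $c>0$, choose
$\Gamma_1$. Lemmas \ref{width} and \ref{compare}, applied repeatedly, reduce to width at most 1 without changing $c$.
By induction on $c$, we have $\alpha(Y^\circ)=0$. Lemma \ref{one} completes the proof.
\epf

\noindent{\em Proof of Proposition \ref{vanish}.}
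We argue by induction on the size of a weight set $\Omega$, for all tori at once. We may assume that $X$ is connected. If $\Omega$ spans the
lattice $L=H^\perp$, then $H$ acts trivially on $X$ and $E$, and $X^R=X^{R_L}$ with the same obstruction theory.
Replacing $\T$ by $\T/H$, we may assume that $\Omega$ spans $M$.

It suffices to prove $v_R[B]=0$ for integral $B$. Suppose first that $R$ is degenerate everywhere, and let $H\neq1$ be the
generic value of $K(b)$. The $\T/H$-space $X^H$ is negative and has the smaller weight set $\Omega\cap H^\perp$. So $v_R=0$ by
induction and Lemma \ref{restrict}. Thus Proposition \ref{key} applies to $X$.

Now let $R$ be generically nondegenerate, with period lattice $\Lambda$. The classifying map from $B$ to the stack
$\cC_\Lambda$ of $\T$-families lands in the closure of $B\T$. This closure is the quotient of a variety by a torus $\Gamma$ with a dense orbit.
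Normalization and toric resolution give a nonsingular model $\cS=[S/\Gamma]$, projective over it. After a projective
birational modification of $B$, the family $R$ is pulled back by a map $B\rarr\cS$.

Let $B^\sharp\rarr S$ be the corresponding map from a $\Gamma$-torsor over $B$. The class $[B^\sharp]$ is obtained from
$[S]$ by flat pull-back to $B^\sharp\times S$, followed by the Gysin map of the graph. Both operations commute with $v_R$,
and $v_R[\cS]=0$. Hence $v_R[B]=0$.
\epf

\section{\bf{Proof in the presence of fixed points}}
\label{general}

Fix a prime $p$ and assume (\ref{hyp}) for $p$, with $V=0$. Let $F=X^\T$ and $U=X\setminus F$.
We first arrange that $U$ is negative.

Let $\Omega$ be a weight set. Choose $q>0$ prime to $p$ which kills the prime-to-$p$ torsion of $M/L$ for every
lattice $L$ spanned by a subset of $\Omega$. Let $\Phi_\chi$ be the subscheme $x^q=0$ of the representation $\chi$, with its
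obstruction theory as a zero scheme. Let $n$ exceed the dimension of every tangent space of $X$, and put
$$\Phi=\prod_{0\neq\chi\in\Omega}\Phi_\chi^{\,n}.$$

We check that $U\times\Phi$ is negative. The virtual dimension of $\Phi_\chi^H$ is $-1$ if $\chi\notin H^\perp$ and $q\chi\in H^\perp$, and is $0$ otherwise.
If the first case occurs for some $\chi\in\Omega$, then $(U\times\Phi)^H$ has negative virtual dimension. If not, let $L$ be the span
of $\Omega\cap H^\perp$. Define a $p$-toral group $H'$ by letting $H'^\perp/L$ be the prime-to-$p$ torsion of $M/L$.
Then $qH'^\perp\subset H^\perp$, so $\Omega\cap H'^\perp=\Omega\cap H^\perp$. Hence
$$\vd (U\times\Phi)^H=\vd U^{H'}<\dim\T/H'\leq\dim\T/H .$$

Replacing $X$ by $X\times\Phi$ multiplies both sides of (\ref{gp}) by the length of $\Phi$, a unit in $\Z_{(p)}$.
It leaves $F$, the classes $\gamma_j$, and the numbers $n(p^l\psi)$ unchanged. We may therefore assume that
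$U$ is negative and that the conclusion of Lemma \ref{integral} holds. Nothing else is used below.

By Proposition \ref{vanish}, $\Xvir$ is the push-forward of a class on $F$. Formula (\ref{gp}) cannot identify this class,
because a weight divisible by $p$ may be a zero divisor on $A_*^\T(F)\otimes\Z_{(p)}$. We will pass to a base over which
the weights are no longer divisible by $p$.

Choose a basis $\psi_i$ of $M$. For $k\geq0$, take variables $x_{i0},\ldots,x_{ik}$, where $x_{ih}$ has degree $p^h\psi_i$,
and variables $s_{i1},\ldots,s_{ik}$ of degree 0. Put
$$R^k=\kk[s_{ih},\,x_{ih},\,x_{ik}^{-1}]\,/\,(x_{i,h-1}^p-s_{ih}x_{ih}).$$
Every $\chi\in M$ is uniquely $\sum d_{ih}p^h\psi_i$, with $0\leq d_{ih}<p$ for $h<k$ and $d_{ik}\in\Z$.
The module $R^k_\chi$ is free over $\kk[s_{ih}]$ on $\prod x_{ih}^{d_{ih}}$. So $R^k$ is a $\T$-family with period lattice $p^kM$.
It is equivariant for the torus which scales the $x_{ih}$ independently. Let $\cC_k$ be the quotient of $\Spec\kk[s_{ih}]$ by this torus.
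Inverting the $s_{ik}$ gives open immersions
$$B\T=\cC_0\subset\cC_1\subset\cC_2\subset\cdots$$
compatible with the families.

The ring $S_k=A^*(\cC_k)\otimes\Z_{(p)}$ is polynomial on the classes $a_{ih}=c_1(R^k_{p^h\psi_i})$. Restriction to
$\cC_{k-1}$ sends $a_{ik}$ to $p\,a_{i,k-1}$. Put
$$z_k(\chi)=c_1(R^k_\chi)=\sum d_{ih}a_{ih}.$$
Then $z_k(\chi)$ restricts to $z_{k-1}(\chi)$, and $z_0(\chi)=\chi$. Define
$$S_k'=S_k\big[z_k(\chi)^{-1}:\chi\notin p^kM\big],\qquad
S_k''=S_k\big[z_k(\chi)^{-1}:\chi\notin p^{k+1}M\big].$$
Restriction gives a map $S'_{k+1}\rarr S_k''$. If $\chi\notin p^{k+1}M$, the linear form $z_k(\chi)$ has a coefficient prime to
$p$, so it can be taken as one of the variables of $S_k$. Hence
\begin{equation}
\label{inj}
A_*(F)\otimes S'_k\rarr A_*(F)\otimes S''_k\quad\text{is injective.}
\end{equation}

Choose $K$ so that no weight of any $\Nvir_i$ lies in $p^KM$. Over $\cC_k$, let $\cF_k$ be the reduced complement of $U^{R^k}$ in
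$X^{R^k}$. By Proposition \ref{vanish}, $v_{R^K}[\cC_K]$ is the push-forward of a class
$\delta_K\in A_*(\cF_K)$. Let $\delta_k$ be its restriction to $\cF_k$ for $k\leq K$. Then $\delta_0\in A_*^\T(F)$, and
$$\Xvir=\iota_*\delta_0 .$$
We will show that $\delta_0$ is given by (\ref{expand}).

Let $G$ be the $\ell$-torsion of $\T$, for a prime $\ell$ so large that $X^G=F$ and no weight of any $\Nvir_i$ is trivial on $G$.
Consider the family $\tilde R^k=\bigoplus R^k_\chi\otimes D^G_\chi$ over $\cC_k\times\Aff^1$.
Over $s\neq0$, its space of maps is $X^{R^k}\times\Gm$. Over $s=0$, it is the cone
$$C=\prod_{\chi\neq0}C_\chi\otimes R^k_\chi,\qquad C_\chi=\Spec\Sym h^0(N_\chi^\vee),$$
over $F\times\cC_k$. Let $C^{(k)}\subset C$ be the product of the factors with $\chi\notin p^kM$.
By homotopy invariance in the variables $s_{ih}$, Lemmas \ref{cone} and \ref{linear} apply to these cones, with weights $z_k(\chi)$.

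The closure of $\cF_k\times\Gm$ meets $C$, as a set, inside $C^{(k)}$. To see this, let $u$ be a function of degree
$0\neq\chi\in p^kM$ on a chart of $X$. It vanishes on $F$, so its pull-back under a map belonging to $\cF_k$ is nilpotent. As $\chi$ is a period of $R^k$,
the pull-back is zero. These equations persist on the closure, and they cut out $C^{(k)}$ in $C$.

Thus $\delta_k$ specializes to a class $\epsilon_k\in A_*(C^{(k)})$. By Lemma \ref{cone}, there is a unique
$\beta_k\in A_*(F)\otimes S_k'$ with $0_*\beta_k=\epsilon_k$. These classes have three properties.
\begin{enumerate}
\item[(a)] $\beta_0=\delta_0$, since $C^{(0)}$ is the zero section.
\item[(b)] $\beta_{k+1}$ and $\beta_k$ have the same image in $A_*(F)\otimes S_k''$. Indeed, over $\cC_k$ the class
$\epsilon_{k+1}$ is the push-forward of $\epsilon_k$, and Lemma \ref{cone} applies to $C^{(k+1)}$ over $\cC_k$.
\item[(c)] On each $X_i$, we have $\beta_K=\sum_j \big(\prod z_K(\chi)^{n_\chi}\big)\gamma_j$.
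\end{enumerate}
For (c), note that $C^{(K)}=C$, so $\epsilon_K$ is the virtual pull-back of $[\cC_K\times\{0\}]$.
Apply Lemma \ref{restrict} with $H=G$. Since $I^2=0$, the obstruction theory of $\nu:C\rarr F\times\cC_K$ is dual to
$\bigoplus N_\chi\otimes R_\chi^K$, and $\epsilon_K=\nu^!([F]^{\vir}\times\cC_K)$. Lemma \ref{linear} gives (c).

If $\gamma_j\neq0$, the monomial $\prod z_k(\chi)^{n_\chi}$ lies in $S'_k$ for every $k$. Only the factors with $\chi\in p^kM$ are in question, and
$z_k$ is linear on $p^kM$. As in (\ref{val}), the multiples of $p^k\psi$, for $\psi$ primitive, contribute
$$c\,z_k(p^k\psi)^{n(p^k\psi)},\qquad {\rm ord}_p(c)=\sum_{l>k}n(p^l\psi).$$
This lies in $S_k$ by Lemma \ref{integral}.

By (b), (c), and (\ref{inj}), descending induction now gives
$$\beta_k=\sum_j\Big(\prod z_k(\chi)^{n_\chi}\Big)\gamma_j\quad\text{in } A_*(X_i)\otimes S_k'$$
for all $k\leq K$. For $k=0$, this says that $\delta_0$ equals (\ref{expand}) in $A_*^\T(X_i)\otimes\Z_{(p)}$.
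The Theorem is proven.

\section{\bf{Consequences and sharpness}}
\label{apps}

Let $\T=\Gm$ and $A_\T^*=\Z[t]$. The proper $p$-toral subgroups are the $\mu_q$ with $q$ a power of $p$, including $q=1$.
For a prime power $q$, let $d_q$ be the least nonnegative integer which bounds the virtual dimensions of the moving components of
$X^{\mu_{q'}}$ for all prime powers $q'$ divisible by $q$. Almost all $d_q$ vanish. Put
$$c=\prod_p p^{\,d_p+d_{p^2}+\cdots}.$$

\begin{pr}
\label{rankone}
In $A_*^{\Gm}(X)$ with $\Z$-coefficients,
$$c\,t^{d_1}\,\Xvir=\iota_*\sum\frac{c\,t^{d_1}\,\Xivir}{e(\Nvir_i)}.$$
For each possible collection $(d_q)$, there is a nonsingular $X$ for which $P(t)\Xvir$ is supported on the fixed locus
only if $c\,t^{d_1}$ divides $P(t)$.
\end{pr}

\bpf
Let $V$ be the representation with weights
$$w_a=\prod_p p^{\,\#\{l\geq1\,:\,d_{p^l}\geq a\}},\qquad 1\leq a\leq d_1.$$
Then $\dim V^{\mu_q}=d_q$ and $e(V)=c\,t^{d_1}$, so the Theorem applies. For the second claim, take $X=V$.
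Its equivariant Chow group is free over $\Z[t]$ on $[X]$, and the origin has class $c\,t^{d_1}[X]$.
\epf

We return to an arbitrary torus. The following result refines the sign formula of
Behrend and Fantechi [BF2] to an identity of cycle classes.

\begin{pr}
Suppose $E\cong E^\vee[1]$ equivariantly. Choose a point $x_i\in X_i$, and let $m_i=\dim T_{x_i}X-\dim T_{x_i}X_i$. Then
$$\Xvir=\iota_*\sum(-1)^{m_i}\Xivir$$
in $A_0^\T(X)$, and hence in $A_0(X)$, with $\Z$-coefficients.
\end{pr}

\bpf
Every $X^H$ has virtual dimension 0, so (\ref{hyp}) holds with $V=0$. Only $j=0$ contributes to (\ref{expand}).
By symmetry, $r_\chi=-r_{-\chi}$ is the difference of the multiplicities of $\chi$ and $-\chi$ in $T_{x_i}X$.
So $\prod\chi^{-r_\chi}=(-1)^{m_i}$.
\epf

\begin{pr}
Let $X^+$ be the union of the components $Z\subset X^H$ with $\vd Z\geq\dim\T/H$, where $H$ runs over the
$p$-toral subgroups for all $p$, including $H=\T$. Then $\Xvir$ lies in the image of $A_*^\T(X^+)\rarr A_*^\T(X)$.
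\end{pr}

\bpf
The union is finite, hence closed. Its complement satisfies (\ref{hyp}) with $V=0$, and its fixed components have negative virtual
dimension. So $\Xvir$ restricts to zero there.
\epf

Finally, we prove the sharpness asserted in the Introduction. Let $H\neq\T$ be such that the torsion of its character group is cyclic of
order $p^k$. Take $X=\T/H$, which has no fixed points, and $V=0$.
If $k=0$, give $X$ the trivial obstruction theory. If $k>0$, take as obstruction bundle the line bundle defined by a character $\chi$ of $H$ of
order $p$.

The locus $X^{H'}$ is empty unless $H'\subset H$. Inequality (\ref{hyp}) is clear if $\dim H'<\dim H$. It also holds if $H'\neq H$ has finite index,
since $\chi$ is then trivial on $H'$. For $H'=H$, the two sides of (\ref{hyp}) are equal. But $\Xvir$ is the class $1$ or $\chi$ in
$A_*^\T(X)\cong A^*_H$. It is nonzero, even after localization at $p$, because $A_H^1$ is the character group of $H$.

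When the torsion is not cyclic, we do not claim that each single inequality (\ref{hyp}) is needed.

\appendix
\section{\bf{The rational formula for Deligne-Mumford stacks}}

Here $\kk=\mathbb C$, and Chow groups have $\Q$-coefficients. Let $X$ be a separated Deligne-Mumford stack of finite type with a
$\T$-action and an equivariant perfect obstruction theory. As in [GP] and [AKLPR], the fixed stack of a subtorus is defined
after passing to a finite cover of the subtorus, and weights lie in $M\otimes\Q$.

\begin{pr}
If (\ref{hyp}) holds for all subtori $H$, then (\ref{main}) holds in $A_*^\T(X)_\Q$, with no character inverted.
\end{pr}

\bpf
We use [AKLPR]: for a torus acting on a Deligne-Mumford stack of finite type with separated diagonal, $\iota_*$ becomes an
isomorphism, and (\ref{gp}) holds, once the nonzero characters are inverted. The equivariant Chow group of the fixed stack is free
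over the equivariant ring of a point. Hence a torsion class supported on the fixed stack is zero.

Again take $V=0$. Let $U_k\subset X$ be the open substack where the stabilizers in $\T$ have dimension at most $k$, with $U_{-1}$ empty.
We show by induction that $[U_k]^{\vir}=0$ for $k<\dim\T$.

Choose a subtorus $\T'$ of codimension $k$ which has finite intersection with each of the finitely many stabilizers on $U_k$.
Then $[U_k/\T']$ is a Deligne-Mumford stack with a $\T/\T'$-action. Its fixed stack is the complement of $[U_{k-1}/\T']$, and is the
disjoint union of the $[U_k^H/\T']$ over subtori $H$ of dimension $k$. These have virtual dimension
$\vd U_k^H-\dim\T/H<0$. By (\ref{gp}), the class $[U_k]^{\vir}$ is torsion over $A^*_{\T/\T'}$. By induction, it is supported on the fixed stack.
So it vanishes.

Thus $\Xvir$ is supported on $X^\T$. The proof of Lemma \ref{integral}, with $l=0$ and rational multiples of $\psi$, shows that (\ref{expand}) has
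polynomial coefficients. The difference of the two sides of (\ref{main}) is therefore a torsion class supported on $X^\T$, and is zero.
\epf

\end{document}
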